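\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\wTC}{wTC}
\DeclareMathOperator{\Qcat}{Qcat}
\DeclareMathOperator{\Qsecat}{Qsecat}
\DeclareMathOperator{\QTC}{QTC}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\SS{\mathbb{S}}
\def\CP{\mathbb{C}P}

\begin{document}

\title{The range of validity of the Ganea conjecture at a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Ganea conjecture $\cat(X\times S^n)=\cat(X)+1$ for every $(r-1)$-connected $p$-local complex of finite type ($r\geq2$) and of dimension at most $p(r\cat(X)-2)$. The factor $p$ is optimal. The theorem joins the classical stable range ($p=2$) to the rational theorem of Hess and Jessup ($p\to\infty$). In the corresponding range, and for $p$ odd, topological complexity is additive under products with any number of spheres, up to a total error of one. In arbitrary dimension, both invariants agree with their stable versions up to a logarithmic factor.
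\end{abstract}

\section*{Introduction}

The sectional category $\secat(\pi)$ of a fibration $\pi:A\to B$ is the least $k$ such that $B$ is covered by $k+1$ open sets over which $\pi$ has a section. The based path fibration $PX\to X$ gives the Lusternik--Schnirelmann category $\cat(X)$. The free path fibration $X^I\to X\times X$ gives Farber's topological complexity $\TC(X)$ \cite{Far}. Ganea \cite{Ganea} asked whether
$$\cat(X\times S^n)=\cat(X)+1,$$
and Iwase \cite{Iwase} found counterexamples at every prime. The problem then became to understand for which spaces the formula holds.

Two general positive results are known. The first is the theorem of Hess \cite{Hess} and Jessup \cite{Jessup} for simply connected rational spaces, whose proof uses Sullivan models. The second comes from stable homotopy theory. Scheerer, Stanley and Tanr\'e \cite{SST} introduced a stable lower bound $\Qcat$ for the category, and Vandembroucq \cite{Van} proved that it satisfies Ganea's formula. By the Freudenthal theorem, the conjecture follows for $(r-1)$-connected complexes of dimension at most $2r\cat(X)-3$; see also \cite{Rudyak,Strom}.

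The analogous formula $\TC(X\times S^n)=\TC(X)+\TC(S^n)$ was considered in \cite{JMP}. Gonz\'alez, Grant and Vandembroucq \cite{GGV} showed that it can fail for $n$ even. Garc\'{\i}a-Calcines and Vandembroucq \cite{GCV} proved it for $n$ odd when $\TC(X)=k\geq2$ equals the weak topological complexity of $X$ and $\dim X\leq rk-1$. They obtained the even case from a stable variant of this hypothesis. Like those of \cite{FV}, these results live in the stable range.

Our aim is to find how far beyond the stable range Ganea's formula remains true. The main result, Theorem \ref{main}, says that for an $(r-1)$-connected $p$-local complex it holds whenever
$$\dim X\leq p\,(r\cat(X)-2).$$
For $p=2$ this is the stable range, less one dimension. For rational complexes of finite dimension every $p$ is allowed, and we obtain a proof of the Hess--Jessup theorem without Sullivan models. For an odd prime the range is about $p/2$ times the stable one. It is also longer, by a factor of about $\cat(X)$, than the range in which Anick's algebraic models \cite{Anick} are available. The factor $p$ cannot be increased: Proposition \ref{sharp} gives counterexamples of arbitrarily large category whose dimension exceeds the bound by only $2p-2$.

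The method applies to all fibrations (Theorem \ref{compare}). For topological complexity it gives, when $p$ is odd and $2\dim X\leq p(r\TC(X)-2)$,
$$\TC(X\times P)\geq \TC(X)+\TC(P)-1$$
for every product of spheres $P$ (Theorem \ref{mainTC}). We have not been able to remove the term $-1$. Iterating the method shows that, for a simply connected finite complex of any dimension $d$, the invariants $\cat$ and $\TC$ exceed their stable versions by a factor of order at most $\log d$ (Theorem \ref{log}).

The idea of the proof is to turn a stable section of a Ganea fibration into a fibrewise ``vector field'' on its total space, pointing towards that section. The derivative of this field multiplies Lie brackets of length $n$ by $\pm n$. It is therefore invertible in lengths less than $p$. It follows that the zero locus of the field has highly connected fibres, and so admits a genuine section. This division by word length was suggested by the algebraic proof of Hess's theorem (see \cite[\S29]{FHT}). The Lie summand of a loop space is cut out by the first Eulerian idempotent, a classical device (see \cite{Reut,SW}).

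Section 1 collects what we need about stable sections, local spaces and tensor algebras. Section 2 constructs the vector fields and studies their zeros. The product formulas are derived in Section 3, and Section 4 contains the examples which show that the range is sharp.

\section{Preliminaries}

Spaces have the homotopy type of CW-complexes, and bases of fibrations are connected. We use the formal properties of parametrized spectra \cite{MS}, and write $\SS$ for the constant sphere spectrum over any base. General references for category are \cite{CLOT,Sch}.

\subsection{Local spaces}

Throughout, $R$ is a subring of $\Q$ and $p$ is a prime such that \emph{all primes smaller than $p$ are invertible in $R$}. The main cases are $R=\Z_{(p)}$; $R=\Z$ with $p=2$; and $R=\Q$ with $p$ arbitrary. The letter $\Bbbk$ stands for $\Q$, or for $\mathbb F_\ell$ with $\ell$ not invertible in $R$.

A connected space is called \emph{$R$-finite} if each of its reduced integral homology groups is a finitely generated $R$-module. For a simply connected space it is equivalent to require this of the homotopy groups. We write $\dim_RB\leq d$ if $H^i(B;\mathcal M)=0$ for all $i>d$ and all local systems $\mathcal M$ of $R$-modules. For example, the $R$-localization of a simply connected finite complex $X$ is $R$-finite, with $\dim_R$ at most $\dim X$. Obstruction theory gives:
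\begin{itemize}
\item[(S)] if $d\geq2$ and $\dim_RB\leq d$, every fibration over $B$ with $R$-finite, $(d-1)$-connected fibre has a section.
\end{itemize}

\subsection{Joins and stable sections}

Let $\pi:A\to B$ be a fibration. We denote by $E_k\to B$ the fibrewise join of $k+1$ copies of $\pi$, with Milnor's topology. Its points are formal sums $y=t_0a_0+\dots+t_ka_k$, where the $a_i$ lie in one fibre and $t(y)=(t_0,\dots,t_k)\in\Delta^k$. We regard $E_{k-1}$ as the subspace $t_k=0$. By \cite{Sch}, $\secat(\pi)\leq k$ if and only if $E_k\to B$ has a section.

If the fibre $F$ of $\pi$ is $(r-2)$-connected and $R$-finite, with $r\geq2$, then for $k\geq1$ the fibre of $E_k$ is $\Sigma^kF^{\wedge(k+1)}$. This is an $R$-finite, $(r(k+1)-2)$-connected suspension.

A fibration $Y\to B$ defines a parametrized spectrum $\Sigma^\infty_+Y$, with fibres $\Sigma^\infty_+Y_b$, and an augmentation $\Sigma^\infty_+Y\to\SS$. A \emph{stable section} of $Y$ is a right homotopy inverse of the augmentation. Stable sections can be pulled back, and pushed forward along fibrewise maps. Let $e(Y):\SS\to\widehat Y$ be the map to the cofibre of the augmentation. A stable section exists if and only if $e(Y)=0$, and for a fibrewise join we have $e(Y*Y')=e(Y)\wedge e(Y')$.

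\begin{defin}
$\Qsecat(\pi)$ is the least $q$ such that $E_q\to B$ has a stable section, or equivalently such that $e(A)^{\wedge(q+1)}=0$. For the two path fibrations of $X$ we write $\Qcat(X)$ and $\QTC(X)$.
\end{defin}

These are the invariants of \cite{SST,FV}, in a form which needs no base points. Clearly $\Qsecat\leq\secat$. The next lemma is essentially in \cite{Van,FV}; we include the short proof.

\begin{lem}\label{product}
Let $X$ be simply connected and $R$-finite, and let $P$ be a product of $m$ spheres of positive dimensions. Then
$$\cat(X\times P)\geq\Qcat(X)+m,\qquad \TC(X\times P)\geq\QTC(X)+m.$$
If $2$ is invertible in $R$, then $\TC(X\times P)\geq\QTC(X)+\TC(P)$.
\end{lem}

\begin{proof}
Let $\pi:A\to B$ and $\pi':A'\to B'$ be the relevant path fibrations of $X$ and $P$. Suppose we have stable cohomotopy classes $z_1,\dots,z_i$ on $B'$ which vanish on $A'$, and a stable map $\varphi:S^N\to\Sigma^\infty_+B'$ on which $z_1\cdots z_i$ has a degree $u$ invertible in $R$. Put $k=\secat(\pi\times\pi')$.

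The class $e(A)$ and the $z_j$ vanish on every open subset of $B\times B'$ over which $\pi\times\pi'$ has a section. Hence any product of $k+1$ of them is zero. Since $u\neq0$ we have $k\geq i$, and $e(A)^{\wedge(k+1-i)}z_1\cdots z_i=0$. Evaluating on $\varphi$ gives $u\cdot e(A)^{\wedge(k+1-i)}=0$. As $\widehat A$ is $R$-local, $\Qsecat(\pi)\leq k-i$.

For the category, take the fundamental classes of the spheres. For topological complexity, take for each factor $S^n$ the difference $z=\iota_1-\iota_2$ of the two fundamental classes on $S^n\times S^n$. It has degree $1$ on the first sphere. If $n$ is even, $z^2$ has degree $-2$ on the top cell, which splits off stably. Finally, $\TC(P)$ is the sum of the numbers $\TC(S^n)$, which are $1$ for $n$ odd and $2$ for $n$ even \cite{Far}.
\end{proof}

\subsection{The loop space of a suspension}\label{tensor}

Let $Y$ be an $R$-finite, $(c-1)$-connected suspension of a connected space, with $c\geq3$. Put $H=H_*(\Omega Y;\Bbbk)$ and let $I$ be the augmentation ideal. By the Bott--Samelson theorem, $H$ is a tensor algebra, and the homology suspension identifies $V=I/I^2$ with $\widetilde H_{*+1}(Y;\Bbbk)$. For the filtration by powers of $I$, the associated graded Hopf algebra $\gr H$ is the tensor algebra $T(V)$ with $V$ primitive. The ideal $I^p$ vanishes in degrees less than $p(c-1)$.

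Let $\Lie(V)\subset T(V)$ be the span of the iterated graded commutators. The following facts are identities in the group ring $\Z[1/n!][\Sigma_n]$ (see \cite[Chapters 1 and 3]{Reut}). They therefore hold over $\Bbbk$ in every word length $n\leq p-1$.
\begin{itemize}
\item[(T1)] The primitive elements of $T(V)$ are those of $\Lie(V)$. Symmetrization identifies $T(V)$ with the sum of the graded symmetric powers $S^j(\Lie(V))$.
\item[(T2)] The $i$-th convolution power of the identity acts on $S^j(\Lie(V))$ as multiplication by $i^j$.
\item[(T3)] The Dynkin operator $v_1\cdots v_n\mapsto[v_1,[v_2,\dots,[v_{n-1},v_n]\dots]]$ is multiplication by $n$ on Lie elements of length $n$.
\end{itemize}

\section{Radial fields}

For a fibration $Y\to B$, let $\mathcal P(Y)\to Y\times_BY$ be the fibration of paths lying in a fibre. Let $G(Y)\to Y\times_BY$ be the fibrewise join of two copies of it. We also view $G(Y)$ as a fibration over $Y$, through the initial point. Its fibre over $y\in Y_b$ is the first Ganea space of $(Y_b,y)$. This is naturally equivalent to $\Sigma\Omega_yY_b$, and the end point map corresponds to the evaluation $\Sigma\Omega_yY_b\to Y_b$.

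\begin{defin}
A \emph{radial field} on $Y\to B$ is a stable section $v$ of $G(Y)\to Y$ whose image in $Y\times_BY\to Y$ is homotopic to the pull-back of a stable section $s$ of $Y\to B$.
\end{defin}

One may think of $v(y)$ as a tangent vector at $y$ which points towards $s$.

\subsection{Existence}

Let $\pi:A\to B$ be a fibration and let $\beta$ be the barycentre of $\Delta^k$.

\begin{lem}\label{planner}
For $k\geq1$, the fibration $G(E_k)\to E_k\times_BE_k$ has a section $\ell$ over the set of pairs $(y,y')$ such that $(t(y),t(y'))\neq(\beta,\beta)$.
\end{lem}

\begin{proof}
Let $\Lambda=\{0,\dots,k\}\sqcup\{0',\dots,k'\}$. For $x=(t,t')\in\Delta^k\times\Delta^k$, let $\supp(x)\subset\Lambda$ be the set of non-zero coordinates. For $\emptyset\neq\Gamma\subset\Lambda$, let $J(\Gamma)$ be the join of $k+1$ copies of the discrete set $\Gamma$. It is a $(k-1)$-connected subcomplex of $J(\Lambda)$.

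If $(y,y')$ lies over $x$ and over $b\in B$, each element of $\supp(x)$ labels an entry of $y$ or of $y'$. Substituting entries for labels gives a map $J(\supp(x))\to(E_k)_b$. It sends the points $h_0(x)=\sum t_i\,i$ and $h_1(x)=\sum t'_i\,i'$ to $y$ and $y'$.

Subdivide the polytope $\Delta^k\times\Delta^k$ barycentrically. Let $K_1$ be the subcomplex spanned by the barycentres of the faces of dimensions $0,\dots,k-1$. Let $K_2$ be spanned by those of the faces of dimensions $k,\dots,2k-1$. Both complexes have dimension $k-1$. The support is constant on each open simplex and can only shrink on its boundary. Since $K_j\times[0,1]$ has dimension $k$, induction over the simplices gives a homotopy $h_u:K_j\to J(\Lambda)$ from $h_0$ to $h_1$ with $h_u(x)\in J(\supp(x))$. By substitution, $\mathcal P(E_k)$ has a section over the pairs lying above $K_j$.

Let $U_j$ be the union of the open stars of the vertices of $K_j$. The linear deformation of $U_j$ onto $K_j$ never enlarges the support. It therefore lifts to $E_k\times_BE_k$, keeping the entries fixed, and so $\mathcal P(E_k)$ has a section over the pairs above $U_j$. The sets $U_1,U_2$ cover the complement of the vertex $(\beta,\beta)$. A partition of unity combines the two sections into a section of the join.
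\end{proof}

\begin{prop}\label{exist}
Suppose that $E_q\to B$ has a stable section $s$.
\begin{enumerate}
\item[(a)] For every fibration $Z\to B$, possibly empty, the fibrewise join $Z*E_{q+1}$ has a radial field.
\item[(b)] If $q\geq1$ and the pull-back of $s$ to $A$ is homotopic to the stable section defined by the inclusion $A=E_0\subset E_q$, then $E_q$ has a radial field.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Put $E=E_{q+1}$ and $Y=Z*E$. It suffices to find a section of $G(Y)$ over $Y\times_BE_q$. Such a section is a map $Y\times_BE_q\to G(Y)$ over $Y$, and pushing $s$ forward along it gives a radial field.

Points of $E_q$ do not lie above the barycentre of $\Delta^{q+1}$. So Lemma \ref{planner} provides a section $\ell$ over $E\times_BE_q$, which settles the case $Z=\emptyset$. In general, $Y\times_BE_q$ is the double mapping cylinder of
$$Z\times_BE_q\longleftarrow Z\times_BE\times_BE_q\longrightarrow E\times_BE_q.$$
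Use $\ell$ on the right. On the left, use the segment from $z$ to $y'$, placed in the first factor of the join.

Now let $(z,y,y')$ lie in the middle term, over $b$. The cone $z*E_b$ has a canonical contraction. It deforms each path in $E_b$ from $y$ to $y'$, with fixed ends, to the broken path from $y$ through $z$ to $y'$. Apply this to both paths occurring in $\ell(y,y')$. Then slide the join parameter to the first factor, and finally move the initial point from $y$ to $z$ along the first segment. This extends the section over the cylinder.

(b) Put $E=E_q$, and cover it by the open sets $O_1=\{t(y)\neq\beta\}$ and $O_2=\{t_0>0\}$. The section $\ell$ is defined on $O_1\times_BE$. Pushing $s$ forward along it gives a stable section $v_1$ of $G(E)$ over $O_1$.

On $O_2$ we have the map $y\mapsto a_0(y)\in E_0$. Since a vertex of $\Delta^q$ is not its barycentre, $v_2(y)=\ell(y,a_0(y))$ is a section over $O_2$. By hypothesis, there is a homotopy over $O_2$ from the pull-back of $s$ to the stable section $a_0$. Applying $\ell$ to it over $O_1\cap O_2$ gives a homotopy from $v_1$ to $v_2$, along which we glue them to a stable section $v$.

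The image of $v$ under the end point map is glued from $s$ over $O_1$ and $a_0$ over $O_2$, along a homotopy which extends over $O_2$. It is therefore homotopic to the pull-back of $s$.
\end{proof}

\subsection{The zero locus}

The next proposition is the central step.

\begin{prop}\label{zeros}
Let $Y\to B$ be a fibration with a radial field. Suppose that its fibre is an $R$-finite, $(c-1)$-connected suspension of a connected space, with $c\geq3$. Put $D=p(c-1)$. Then there is a fibrewise map $Z\to Y$, where $Z\to B$ is a fibration with $R$-finite, $(D-1)$-connected fibre.
\end{prop}

\begin{proof}
\emph{Step 1: the Lie summand.} Let $M$ be the parametrized spectrum over $Y$ whose fibre at $y\in Y_b$ is $M_y=\Sigma^\infty\Omega_yY_b$. It is $R$-local. The $i$-th power map on loops induces an endomorphism $\Psi_i$ of $M$. The matrix $(i^j)_{1\leq i,j\leq p-1}$ is invertible over $R$, so there are $\lambda_1,\dots,\lambda_{p-1}\in R$ with
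$$\sum_i\lambda_i\,i=1,\qquad \sum_i\lambda_i\,i^j=0\quad(2\leq j\leq p-1).$$
Put $\varepsilon=\sum\lambda_i\Psi_i$. Let $L$ be obtained from the telescope of $\varepsilon:M\to M$ by killing, fibrewise, the homotopy groups in degrees $\geq D$. It comes with a map $M\to L$.

Fix $y\in Y_b$ and use the notation of \S\ref{tensor} for $Y_b$. Thus $H_*(M_y;\Bbbk)=I$. The map $\varepsilon$ preserves the filtration by powers of $I$. By (T1) and (T2), in degrees $<D$ it induces on $\gr I$ a projection onto $\Lie(V)$. Hence, in those degrees:
\begin{enumerate}
\item[(i)] $H_*(L_y;\Bbbk)$ has the same dimension as $\Lie(V)$;
\item[(ii)] an element of $I$ whose leading term in $\gr I$ is a non-zero Lie element has non-zero image in $H_*(L_y;\Bbbk)$, because no power of $\varepsilon$ kills it.
\end{enumerate}

Moreover, for $i<D$ the map $\varepsilon^2-\varepsilon$ is nilpotent on $H_i(M_y;\Bbbk)$ for every $\Bbbk$. It is then nilpotent on the finitely generated $R$-module $H_i(M_y;\Z)$, as one sees on the torsion submodule and on the quotient by it. So the colimit of this module along $\varepsilon$ is a quotient of it. Consequently the homotopy groups of $L_y$ are finitely generated $R$-modules.

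\emph{Step 2: definition of $Z$.} Subtracting the base point (the constant path) from the radial field gives a map $\SS\to\Sigma M$ over $Y$. Let $N$ be its fibre, and push the resulting extension out along $M\to L$:
$$M\to N\to\SS,\qquad L\to N'\to\SS.$$
Let $Z\to Y$ be the fibration whose fibre $Z_y$ is the homotopy fibre of $\Omega^\infty N'_y\to\Omega^\infty\SS$ over $1$. This is the locus where the field vanishes in $\Sigma L$. We have $Z_y\simeq\Omega^\infty L_y$.

The loop space $\Omega=\Omega_yY_b$ acts by holonomy on $M_y$, $N_y$, $N'_y$ and $Z_y$. On $M_y$ the action is conjugation. Choose a point $n_0$ of $\Omega^\infty N_y$ over $1$. There is a fibre sequence
$$\Omega\stackrel{\Phi}{\longrightarrow}Z_y\longrightarrow Z_b\longrightarrow Y_b,$$
where $\Phi$ is the orbit map of the image of $n_0$. The homotopy groups of $Z_b$ are thus finitely generated $R$-modules, and it remains to prove that $\Phi$ is $(D-1)$-connected.

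\emph{Step 3: the derivative of the field.} The homology $H_*(N_y;\Bbbk)$ is a left $H$-module. It is spanned by $n_0$ in degree $0$ and equals $I$ in positive degrees. Define
$$\delta:I\to I,\qquad\delta(a)=a\cdot n_0.$$
Then $\delta(aa')=a\cdot\delta(a')$, where the dot is the conjugation action. For $a\in I$ and $x\in I^j$, the formula for conjugation in a Hopf algebra gives
\begin{equation}\label{conj}
a\cdot x\equiv[a,x]\pmod{I^{j+2}}.
\end{equation}

We claim that, with a sign independent of $a$,
\begin{equation}\label{first}
\delta(a)\equiv\pm a\pmod{I^2}.
\end{equation}
Let $\overline Y$ be the fibre of $\Sigma^\infty_+Y_b\to\SS$. Over $Y_b$, evaluation is a map from $\Sigma M$ to the constant parametrized spectrum $\overline Y$. By the definition of a radial field, it carries our section to $y'\mapsto s(b)-y'$. As $Y_b$ is connected, $s(b)$ is homotopic to $y$. So this section is minus the stabilization map $Y_b\to\Omega^\infty\Sigma^\infty Y_b$. The holonomy of its null-homotopies is the loop of that map, up to sign. Therefore $\delta(a)$ and $a$ have the same homology suspension, up to this sign. The kernel of the homology suspension is $I^2$, which proves \eqref{first}.

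By \eqref{conj} and \eqref{first}, $\delta$ preserves the filtration and induces on $\gr I$ the Dynkin operator, up to sign.

\emph{Step 4: connectivity of $\Phi$.} Let $x\in H$ be a non-zero primitive element of degree $<D$. Its leading term $\bar x$ is primitive in $T(V)$ and has some length $n\leq p-1$. By (T1) it is a Lie element. By (T3) the leading term of $\delta(x)$ is $\pm n\bar x$, which is not zero. By (ii), $\delta(x)$ has non-zero image in $H_*(L_y;\Bbbk)$. This image is also the image of $\Phi_*(x)$ under the canonical map $\Sigma^\infty_+Z_y\to N'_y$. Hence $\Phi_*(x)\neq0$.

Since $\Phi_*$ is a map of connected coalgebras, a non-zero element of least degree in its kernel is primitive. So $\Phi_*$ is injective in degrees $<D$.

On the other hand, $\Sigma^\infty\Omega^\infty L_y$ is the limit of a convergent tower with layers $(L_y^{\wedge j})_{h\Sigma_j}$, $j\geq1$ (see \cite{AK}). The layers with $j\geq p$ are $(D-1)$-connected. For $j<p$, the homology of the $j$-th layer is $S^j(H_*(L_y;\Bbbk))$. By (i) and (T1), it follows that
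$$\dim H_i(Z_y;\Bbbk)\leq\dim T(V)_i=\dim H_i(\Omega;\Bbbk)\qquad(i<D).$$
Thus $\Phi_*$ is an isomorphism in degrees $<D$ for every $\Bbbk$. Both $\Omega$ and $Z_y$ are simply connected and $R$-finite. So the relative integral homology of $\Phi$ vanishes in degrees $\leq D-1$, and $\Phi$ is $(D-1)$-connected.
\end{proof}

\subsection{Comparison with the stable invariant}

\begin{thm}\label{compare}
Let $\pi:A\to B$ be a fibration with $R$-finite, $(r-2)$-connected fibre, $r\geq2$. Suppose that $\Qsecat(\pi)\leq q$.
\begin{enumerate}
\item[(a)] If $j\geq1$ and $\dim_RB\leq p^j(r(q+2)-2)$, then $\secat(\pi)\leq j(q+2)-1$. In particular, for $j=1$, $\secat(\pi)\leq q+1$.
\item[(b)] If $q\geq1$, $\dim_RA\leq r(q+1)-2$ and $\dim_RB\leq p(r(q+1)-2)$, then $\secat(\pi)\leq q$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Put $D_i=p^i(r(q+2)-2)$ and $Z_0=\emptyset$. We construct fibrations $Z_i\to B$, $i\geq1$, with $R$-finite, $(D_i-1)$-connected fibres, together with fibrewise maps $Z_i\to Z_{i-1}*E_{q+1}$.

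Given $Z_{i-1}$, the fibre of $Z_{i-1}*E_{q+1}$ is an $R$-finite, $D_{i-1}$-connected suspension. This fibration has a radial field by Proposition \ref{exist}(a). Proposition \ref{zeros}, with $c=D_{i-1}+1\geq3$, provides $Z_i$.

Composing these maps, $Z_j$ maps to the join of $j$ copies of $E_{q+1}$, which is $E_{j(q+2)-1}$. By (S), $Z_j\to B$ has a section.

(b) Put $c=r(q+1)-1\geq3$. Two stable sections of $E_q$ over $A$ differ by a section of an $R$-local parametrized spectrum with $(c-1)$-connected fibres. Since $\dim_RA\leq c-1$, they are homotopic. So $E_q$ has a radial field by Proposition \ref{exist}(b). Now apply Proposition \ref{zeros} and (S).
\end{proof}

\section{Product formulas}

In this section $P$ is a product of $m$ spheres of positive dimensions. The product inequalities \cite{CLOT,Far} give $\cat(X\times P)\leq\cat(X)+m$ and $\TC(X\times P)\leq\TC(X)+\TC(P)$, so only lower bounds are at issue.

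\subsection{Lusternik--Schnirelmann category}

\begin{thm}\label{main}
Let $X$ be an $(r-1)$-connected, $R$-finite complex with $r\geq2$, and suppose that $\dim_RX$ is finite and
$$\dim_RX\leq p\,(r\cat(X)-2).$$
Then $\Qcat(X)=\cat(X)$, and $\cat(X\times P)=\cat(X)+m$. In particular, $X$ satisfies the Ganea conjecture.
\end{thm}

\begin{proof}
Let $q=\cat(X)-1$, and suppose that $\Qcat(X)\leq q$. If $q=0$, the path fibration has a stable section. Then $H^*(X;\Bbbk)\to H^*(PX;\Bbbk)$ is injective for every $\Bbbk$, so $X$ is contractible, which contradicts $\cat(X)=1$. If $q\geq1$, Theorem \ref{compare}(b) applies, because $PX$ is contractible. It gives $\cat(X)\leq q$, again a contradiction. Hence $\Qcat(X)=\cat(X)$, and Lemma \ref{product} completes the proof.
\end{proof}

The theorem applies directly to simply connected finite complexes whose reduced homology is finite and has no element of prime order less than $p$. For other finite complexes it has the following consequence.

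\begin{cor}\label{finite}
Let $X$ be an $(r-1)$-connected finite complex, $r\geq2$. Suppose that there is a prime $p$ with $\cat(X_{(p)})=\cat(X)$ and $\dim X\leq p(r\cat(X)-2)$. Then $\cat(X\times P)=\cat(X)+m$.
\end{cor}

\begin{proof}
Let $\lambda:X\to X_{(p)}$ be the localization. The pull-back of $e(PX_{(p)})^{\wedge k}$ along $\lambda$ is the image of $e(PX)^{\wedge k}$. By Postnikov induction, $\lambda^*$ is bijective on homotopy classes of sections of a $p$-local parametrized spectrum that is bounded below. Hence $\Qcat(X)\geq\Qcat(X_{(p)})$. By Theorem \ref{main}, the right-hand side equals $\cat(X_{(p)})=\cat(X)$. Now use Lemma \ref{product} with $R=\Z$.
\end{proof}

\subsection{Topological complexity}

\begin{thm}\label{mainTC}
Let $p$ be odd, and let $X$ be an $(r-1)$-connected, $R$-finite complex with $r\geq2$. Suppose that $\dim_RX$ is finite and
$$2\dim_RX\leq p\,(r\TC(X)-2).$$
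Then $\QTC(X)\geq\TC(X)-1$, and
$$\TC(X)+\TC(P)-1\leq\TC(X\times P)\leq\TC(X)+\TC(P).$$
\end{thm}

\begin{proof}
Let $q=\TC(X)-2$, and suppose that $\QTC(X)\leq q$. We have $\dim_R(X\times X)\leq2\dim_RX\leq p(r(q+2)-2)$. Theorem \ref{compare}(a) with $j=1$ then gives $\TC(X)\leq q+1$, a contradiction. Since $2$ is invertible in $R$, Lemma \ref{product} gives the lower bound.
\end{proof}

\begin{rem}
In this range the Ganea formula for $\TC$ can fail at most once. If it fails for $X$ and a sphere $S^n$, the two bounds show that
$$\TC(X\times S^n\times P)=\TC(X\times S^n)+\TC(P)$$
for every $P$. Also, $\TC(X\times S^n)>\TC(X)$ whenever $n$ is even.

If $\TC(X)\geq2$ and $\dim_RX\leq r\TC(X)-2$, Theorem \ref{compare}(b) removes the term $-1$. This is essentially the stable range of \cite{FV,GCV}. Beyond it, the method would need a stable section over $X\times X$ which is homotopic to the canonical one over the diagonal.
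\end{rem}

\subsection{Arbitrary dimension}

\begin{thm}\label{log}
Let $X$ be simply connected and $R$-finite, with $\dim_RX\leq d$ and $d\geq2$. Put $j=\lceil\log_pd\rceil$. Then
$$\cat(X)+1\leq j\,(\Qcat(X)+2),\qquad\TC(X)+1\leq j\,(\QTC(X)+2).$$
Consequently,
$$\cat(X\times P)\geq m+\frac{\cat(X)+1}{j}-2,\qquad\TC(X\times P)\geq m+\frac{\TC(X)+1}{j}-2.$$
With $j=\lceil\log_2d\rceil$, these inequalities hold for every simply connected finite complex of dimension $d\geq2$.
\end{thm}

\begin{proof}
For every $q\geq0$ we have $2d\leq2p^j\leq p^j(2(q+2)-2)$. Apply Theorem \ref{compare}(a) with $r=2$ to the two path fibrations, and then Lemma \ref{product}. The last assertion is the case $R=\Z$, $p=2$.
\end{proof}

We do not address whether the logarithm is optimal.

\section{Examples: sharpness of the range}

For $r=2$ and $\cat(X)=q+1$, the bound in Theorem \ref{main} and Corollary \ref{finite} is $2pq$. The following complexes extend Iwase's examples \cite{Iwase}, which are the case $q=1$.

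We use two standard properties of the Berstein--Hilton Hopf invariant $H(\alpha)$ of a map $\alpha:S^{N-1}\to\CP^q$, taken with respect to the structure $\cat(\CP^q)=q$ (see \cite{BH}, \cite{Iwase2} and \cite[Chapter 6]{CLOT}).
\begin{itemize}
\item If $\beta$ is a co-H-map between spheres, then $H(\alpha\circ\beta)=H(\alpha)\circ\beta$.
\item If $\Sigma^nH(\alpha)=0$, then $\cat\big((\CP^q\cup_\alpha e^N)\times S^n\big)\leq q+1$.
\end{itemize}

\begin{prop}\label{sharp}
Let $p$ be an odd prime and $q\geq1$. There is a simply connected finite complex $X$ of dimension $2pq+2p-2$ such that
$$\cat(X_{(p)})=\cat(X)=\cat(X\times S^n)=q+1\qquad\text{for all }n\geq2.$$
\end{prop}

\begin{proof}
Put $N=2p(q+1)-2$. The first non-zero $p$-local homotopy group of the fibre of the double suspension $S^{2q+1}\to\Omega^2S^{2q+3}$ is $\pi_{N-1}=\Z/p$ \cite{Toda}. It injects into $\pi_{N-1}(S^{2q+1})$, because for $q\geq1$ the operation $P^{q+1}$ detects no element of mod $p$ Hopf invariant one \cite{Liu}. So there is $\beta\in\pi_{N-1}(S^{2q+1})$ of order $p$ with $\Sigma^2\beta=0$.

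We check that $\beta$ is a co-H-map. By Hilton's theorem \cite{Hilton}, we must show that its Hilton--Hopf invariants $h_w(\beta)\in\pi_{N-1}(S^{2qj+1})$ vanish, where $w$ is a basic product of length $j\geq2$. They are $p$-torsion elements. For $j\geq p$ they lie in stems at most $2p-4$, where there is no $p$-torsion. For $2\leq j\leq p-1$, let $k$ be a primitive root modulo $p$. A map of degree $k$ on an odd sphere induces multiplication by $k$ on $p$-local homotopy groups. Naturality of the pinch map with respect to such a map then gives $k^jh_w(\beta)=k\,h_w(\beta)$. Hence $h_w(\beta)=0$.

Let $h:S^{2q+1}\to\CP^q$ be the Hopf map, and put $X=\CP^q\cup_{h\beta}e^N$. Then $\Sigma^2H(h\beta)=\Sigma^2H(h)\circ\Sigma^2\beta=0$. So, for $n\geq2$,
$$\cat(X_{(p)})\leq\cat(X)\leq\cat(X\times S^n)\leq q+1.$$

Suppose that $\cat(X_{(p)})\leq q$. The generator $X_{(p)}\to K(\Z_{(p)},2)$ then lifts to the $q$-th Ganea space of the target, which is $\CP^q_{(p)}$. On $\CP^q_{(p)}$ this lift is an isomorphism on $H^2$, hence an equivalence. So $h\beta$ is $p$-locally trivial. This is impossible, since $h$ is injective on $\pi_{N-1}$.
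\end{proof}

By the proof of Corollary \ref{finite} and Lemma \ref{product}, these complexes also satisfy $\Qcat(X_{(p)})<\cat(X_{(p)})$. For $p=2$ the same construction works when $q\neq1,3$. One takes for $\beta$ the Whitehead square on $S^{2q+1}$, which is then a non-zero suspension with $\Sigma\beta=0$.

Since $(2pq+2p-2)/2q$ tends to $p$ as $q\to\infty$, the factor $p$ in Theorem \ref{main} and Corollary \ref{finite} cannot be replaced by any larger number.

\end{document}
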